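# Tight Bounds for Blind Search with Arbitrary Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blind search algorithm obtains each new point by adding a random step, drawn from one fixed distribution $\mu$, to an earlier point. Dietzfelbinger, Rowe, Wegener and Woelfel showed that precision $1/n$ costs $\Theta(\log^2 n)$ rounds for the best $\mu$, provided that the space is one-dimensional and the step is always added to the best point so far. We remove both restrictions. On well-conditioned convex functions in $\mathbb R^d$, every blind algorithm needs $\Omega(d\log^2 n/\log\log\log n)$ rounds in the worst case, whatever its population, memory and selection rule, and even if it sees gradients. The triple logarithm is necessary: we give a matching upper bound in every fixed dimension. For algorithms that always modify the best point, the complexity is $\Theta(d\log^2 n)$, with constants independent of $d$. The main lower bound rests on a potential function that is defined by minimizing an entropy functional.

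## 1 Introduction

Let $\mu$ be a probability distribution on $\mathbb R^d$, and let $f\colon\mathbb R^d\to\mathbb R$ be an unknown function with minimum point $x^*$. We study the following way of looking for $x^*$.

- Start with the point $x_0=0$.
- In round $t$, select a *parent* $x$ among $x_0,\dots,x_{t-1}$. Then draw a step $Z_t$ from $\mu$, independently of the past, and set $x_t=x+Z_t$.

The algorithm sees each point together with the value and gradient of $f$ there. The *selection rule* may be randomized and may use everything seen so far. The *elitist* rule selects the earliest point of smallest $f$-value. Let $T$ be the first $t$ with $|x_t-x^*|\le 1/n$, where $|\cdot|$ is the Euclidean norm.

Let $\mathcal F_d$ be the class of $C^2$ functions with $\frac12\mathrm{Id}\preceq\nabla^2f\preceq2\,\mathrm{Id}$ and $|x^*|\le1$. The black-box complexity of blind search is
$$T^*(d,n)=\inf_{\mu,\ \text{rule}}\ \sup_{f\in\mathcal F_d}\mathbf E(T).$$
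We write $T^*_{\rm el}(d,n)$ if the rule must be elitist. In both cases $\mu$ is unrestricted and may depend on $d$ and $n$. How large are these quantities, and does clever selection help?

Throughout, $n$ exceeds an absolute constant, the constants in asymptotic notation do not depend on $d$, and $\log$ has base 2. Our main result is the following lower bound.

**Theorem 1.** *For all $d$, we have $T^*(d,n)=\Omega\bigl(d\log^2n/\log\log\log n\bigr)$.*

The denominator cannot be removed.

**Theorem 2.** *If $\log d\le\sqrt{\log\log n}$, and in particular if $d$ is fixed, then $T^*(d,n)=\Theta\bigl(d\log^2n/\log\log\log n\bigr)$.*

To gain this factor, an algorithm has to give up elitism.

**Theorem 3.** *For all $d$, we have $T^*_{\rm el}(d,n)=\Theta(d\log^2n)$.*

### 1.1 Motivation and background

Evolution strategies normally adapt their step size. On the function $|x-x^*|^2$ this gives running time $\Theta(d\log n)$ [1]. The alternative is to fix one distribution that covers all orders of magnitude, and one would like to know the price of doing so.

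Dietzfelbinger, Rowe, Wegener and Woelfel [3] determined this price for elitist search on a line: the optimal distribution needs $\Theta(\log^2n)$ rounds. The upper bound holds for all one-dimensional unimodal functions [4]. Dietzfelbinger and Woelfel proved $\Omega(\log^2n)$ bounds for the related problem of greedy routing, on rings [5] and, for isotropic distributions, on higher-dimensional grids [6]. Doerr, Doerr and Kötzing [7] applied the bound of [3] to coordinatewise mutation on separable functions. For well-conditioned convex functions, Golovin et al. [10] showed that a fixed collection of step sizes achieves $O(d\log^2(dn))$.

These lower bounds concern a single point that moves greedily. They leave open whether populations, simulated annealing, or any other use of bad points can make up for a fixed distribution. Our model includes all such methods, as the mutation-based models of [15, 19] do for bit strings. Our lower bounds are worst-case bounds over $\mathcal F_d$, whereas those just cited hold for particular functions such as the distance to the target.

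### 1.2 Two consequences

Call $f\colon\mathbb Z\to\mathbb R$ *unimodal* if it decreases strictly up to some $x^*$ and increases strictly from there on. The first corollary shows that the bound of [3] does not extend to arbitrary selection. Steps of both signs are allowed.

**Corollary 4.** *Blind search from 0 for the minimum $x^*\in[-n,n]$ of a unimodal function on $\mathbb Z$ has worst-case complexity $\Theta(\log^2n/\log\log\log n)$. The upper bound uses $f$ only through comparisons.*

The second corollary measures how much adaptation is needed.

**Corollary 5.** *Suppose that in each round the algorithm may choose one of $m\le\log n$ fixed distributions. Then it needs $\Omega\bigl(d\log^2n/(m\log\log\log n)\bigr)$ rounds on $\mathcal F_d$. With elitist selection the complexity is $\Theta(d\log^2n/m)$.*

Thus $(1\pm o(1))\log\log n$ bits of adjustable parameters in the step distribution are necessary and sufficient for running time $O(d\log n)$.

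## 2 Upper bounds

For $f\in\mathcal F_d$ let $\Delta(x)=f(x)-f(x^*)$. We use the standard inequalities
$$\tfrac14|x-x^*|^2\le\Delta(x)\le|x-x^*|^2,\qquad \Delta(x)\le|\nabla f(x)|^2\le4\Delta(x),\tag{1}$$
$$f(x+z)\le f(x)+\langle\nabla f(x),z\rangle+|z|^2.\tag{2}$$
Initially $\Delta\le1$, and the search is over once $\Delta\le1/(4n^2)$.

### 2.1 Elitist selection

This argument is standard (compare [3, 10]). Let $Z=2^{-j}\xi/d$, where $j$ is uniform in $\{0,\dots,\lceil\log n\rceil+4\}$ and $\xi$ is uniform in $\{-1,1\}^d$.

Before time $T$ the parent $x$ has $g=|\nabla f(x)|\in(1/(2n),2]$, so some $j$ satisfies $g/8\le2^{-j}\le g/4$. Khintchine's inequality gives $\mathbf E|\langle\nabla f(x),\xi\rangle|\ge g/2$. By (2) and symmetry, the expected improvement given this $j$ is at least
$$\frac{2^{-j}}{2d}\Bigl(\frac g2-2^{-j}\Bigr)\ge\frac{g^2}{64d}\ge\frac{\Delta(x)}{64d}.$$
Hence $\Pr(T>t)\le4n^2\bigl(1-\Omega(1/(d\log n))\bigr)^t$, and $\mathbf E(T)=O(d\log^2n)$.

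### 2.2 Many step sizes from few numbers

To do better, we assemble a step of the desired size from many large steps that nearly cancel.

Signed subset sums of $r$ numbers can have only $O(r\log r)$ orders of magnitude. This is a lemma of Goemans, shown to be tight by Goldmann (see [9], and [12, 17] for the related subset-sum rank). We need a version of the tightness statement with no missing orders of magnitude. Its proof adapts Lindström's construction for coin weighing [16].

**Lemma 6.** *Let $u\ge1$ and $J_u=2^u(1+u/2)$. There are $2^u$ integers of absolute value less than $2^{J_u}$ such that, for each $0\le j<J_u$, some combination of them with coefficients in $\{-1,0,1\}$ lies in $[\frac12\cdot2^j,\frac32\cdot2^j]$.*

*Proof.* For $S\subseteq\{1,\dots,u\}$ put $b(S)=\sum_{a\in S}2^{a-1}$ and $\alpha(S)=\sum_{S':\,b(S')<b(S)}(|S'|+1)$. Every $0\le j<J_u$ has the form $\alpha(S)+i$ with $0\le i\le|S|$. Our integers are
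$$g_X=\sum_{S\supseteq X}(-1)^{|S\setminus X|}2^{\alpha(S)},\qquad X\subseteq\{1,\dots,u\}.$$
The exponents are distinct, so $|g_X|<2^{J_u}$.

Identify sets with their indicator vectors. If $F$ is a multilinear polynomial with coefficients $\hat F(S)$, Möbius inversion gives $\sum_XF(X)g_X=\sum_S\hat F(S)2^{\alpha(S)}$. Given $j=\alpha(S)+i$, choose $P\subseteq S$ of size $i$ and take
$$F(x)=\prod_{a\in S\setminus P}x_a\prod_{a\in P}(2x_a-1).$$
Its values lie in $\{-1,0,1\}$, and
$$\sum_XF(X)g_X=2^i\sum_{D\subseteq P}(-\tfrac12)^{|D|}\,2^{\alpha(S\setminus D)}.$$
The term $D=\emptyset$ contributes $2^j$. Since $\alpha(S)-\alpha(S\setminus D)\ge b(D)$, the other terms cause a relative error of at most $\prod_{a\ge1}(1+2^{-1-2^{a-1}})-1<\frac12$. ∎

Collecting $2^u$ prescribed steps costs a coupon collector's factor of $u$, which cancels the gain in Lemma 6. However, one distribution can serve all the values $u,2u,4u,\dots$ at once. In the next lemma, *accepting* a step means making the new point the next parent, and *rejecting* it means keeping the old parent.

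**Lemma 7.** *Let $k$ be a sufficiently large power of 2, and let $\log d\le2\sqrt{\log k}$. There are $J\ge\frac k{10}\log\log k$ and a distribution on $\mathbb Z^d$ with the following property. For every vector $y$ with entries in $\{0\}\cup\{\pm2^j:0\le j<J\}$, one can accept steps so that, after $O(dk)$ expected rounds, their sum has entries $\lambda_ay_a$ with $\frac14\le\lambda_a\le2$. Entries $\pm1$ are produced exactly.*

*Proof.* A *level* is a power of two $u$ with $\sqrt{\log k}\le u\le\frac12\log k$. There are at least $\frac12\log\log k-2$ levels. For each level $u$, cut $\{1,\dots,k\}$ into consecutive intervals of length $2u$, and group these into *blocks* of $2^u$ intervals.

List all blocks by increasing level. Starting from 0, give each block of level $u$ the next $J_u$ exponents. Each level receives at least $k/4$ exponents, so their total number $J$ is as claimed. Let $o_u$ be the first exponent of level $u$.

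If the first exponent of a block is $o$, label its intervals with the integers of Lemma 6, multiplied by $2^o$. For $1\le i\le k$, let $z_i$ be the sum of the labels of all intervals whose left half contains $i$.

Suppose that $i$ and $i'$ lie in the left and right half, respectively, of an interval of level $u$. In $z_i-z_{i'}$ all labels of higher levels cancel. The lower levels contribute less than $2^{o_u+1}$ in absolute value to each of $z_i$ and $z_{i'}$. Hence $z_i-z_{i'}$ differs from the label of the interval by less than $2^{o_u+2}$, whichever $i$ and $i'$ are used.

Now let $j\ge o_u+u+4$ be an exponent of level $u$. Take the combination of labels that Lemma 6 provides for $2^j$, and replace each label by such a difference. The total error is less than $2^{o_u+u+2}\le2^j/4$, so the result lies in $[2^j/4,2^{j+1}]$. Call the remaining exponents *exceptional*. There are at most $2\log k$ of them, and 0 is one.

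A step changes one uniformly random coordinate, with a uniformly random sign. With probability $\frac12$ the amount is $z_i$ for a uniform $i$. Otherwise it is $2^j$ for a uniform exceptional $j$. We may assume that the algorithm sees these random choices, since it can sample them conditionally on the step.

To produce an entry $\pm2^j$ of level $u$, we must accept one step from each of at most $2^{u+1}$ disjoint classes. A class prescribes the coordinate, the sign, and either a half-interval or an exceptional exponent. It has probability at least $u/(4dk)$. Since $d\le4^u$, for $r\ge3$ the entry is unfinished after $4dkr$ rounds with probability at most $2^{u+1}e^{-ur}\le e^{3-r}/d$. A union bound over the coordinates completes the proof. ∎

### 2.3 The algorithms

*Upper bound in Theorem 2.* Apply Lemma 7 with $k=\Theta(\log n/\log\log\log n)$ chosen so that $J\ge2\log n$. Multiply all steps by $\varepsilon=1/(16n\sqrt d)$. We simulate gradient descent.

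Suppose that $1/(4n^2)<\Delta(x)\le1$. For each coordinate $a$ with $|\partial_af(x)|\ge4\varepsilon$, choose $0\le j<J$ with $|\partial_af(x)|/8<2^j\varepsilon\le|\partial_af(x)|/4$. In $O(dk)$ expected rounds we can move all these coordinates by amounts $-\lambda'_a\partial_af(x)$ with $\frac1{32}\le\lambda'_a\le\frac12$.

The other coordinates contribute at most $1/(16n^2)\le|\nabla f(x)|^2/4$ to the squared gradient. By (1) and (2), $f$ decreases by at least $\frac1{64}\cdot\frac34|\nabla f(x)|^2\ge\Delta(x)/100$. So $O(\log n)$ such moves suffice. ∎

*Upper bound in Corollary 4.* Use the same $k$, with $d=1$ and no rescaling. Run stages $j=\lceil\log n\rceil,\dots,0$. In stage $j$, assemble moves of length in $[2^{j-2},2^{j+1}]$. Move right as long as this improves $f$, and then left as long as this improves $f$. Discard the unsuccessful move in each direction.

A successful move to the right starts left of $x^*$, and an unsuccessful one ends right of $x^*$. The symmetric statements hold for moves to the left. So if $|x-x^*|<2^{j+2}$ before the stage, then the stage uses $O(1)$ moves and ends with $|x-x^*|<2^{j+1}$. Stage 0 uses unit moves and ends at $x^*$. ∎

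## 3 Lower bound

This section proves Theorem 1. Fix $\mu$ and the selection rule.

### 3.1 Intuition

We hide $x^*$ so that its digits become known one at a time. For each of $L=\Theta(\log n)$ scales, the algorithm must then produce a displacement of that scale in an unforeseen direction. Call a scale easy if this can be done in $s$ rounds. We want to show that only $O(s\log\log L/d)$ scales are easy.

Section 2 shows that the length of a step says little about which scales it helps with. We therefore measure steps differently. We view positions through additive noise, and call a step small if shifting the noise by it is hard to detect. The noise is chosen to balance its own entropy against the visibility of the steps.

For this noise, one round can destroy only a small fraction of the visible information about the position. On the other hand, every accepted visible step creates information, and little information is left when the target has been reached. So a successful run accepts few visible steps. This means that the noise already conceals the displacements of an easy scale. Concealing them uses up $d$ units of a potential whose total range is $O(s\log\log L)$.

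### 3.2 Reformulation as a steering problem

We use two absolute constants. First $A\ge4$ is fixed, and later a large integer $R\ge4$. Until $R$ is fixed, implied constants do not depend on it. Put
$$L=\lfloor\log_Rn\rfloor,\qquad\rho_j=R^{-j},\qquad\sigma_j=\rho_j/\sqrt d.$$

**The hard functions.** The construction is of the nested kind familiar from oracle lower bounds [18]. Let $Q_0$ be the closed cube of side $\sigma_0$ centered at 0. Cut $Q_{j-1}$ into $R^d$ closed cubes of side $\sigma_j$, called *cells*, and let $Q_j$ be a uniformly random one. Let $c_j$ be its center, and let $D_j$ be the closed ball of radius $A\rho_j$ about $c_j$. Then $D_{j+1}$ lies within distance $A\rho_j/2$ of $c_j$.

Fix a smooth function $\chi$ on $[0,\infty)$ that is 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. Define
$$f(x)=\tfrac12|x|^2+\tfrac12\sum_{j=0}^{L-1}\chi\Bigl(\frac{|x-c_j|}{A\rho_j}\Bigr)\bigl(|x-c_{j+1}|^2-|x-c_j|^2\bigr).$$
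The last bracket is affine in $x$. Its gradient has norm at most $\rho_j$, and its absolute value on $D_j$ is at most $2A\rho_j^2$. So the Hessian of summand $j$ has operator norm $O(1/A)$. It vanishes outside the annulus $A\rho_j/2<|x-c_j|<A\rho_j$, and these annuli are disjoint. On $D_L$ we have $f(x)=\frac12|x-c_L|^2$. We fix $A$ so large that $f\in\mathcal F_d$, with $x^*=c_L$.

Let $\tau_j$ be the first $t$ with $x_t\in D_j$. Then $0=\tau_0\le\dots\le\tau_L\le T$. It suffices to bound $\mathbf E(\tau_L)$ for the random function $f$, and we may assume that this expectation is finite.

Outside $D_i$, the function $f$ depends only on $c_i$. Consequently $c_i$, the algorithm's coins and $Z_1,\dots,Z_{t-1}$ determine whether $\tau_{i-1}<t\le\tau_i$. If so, they also determine the parent in round $t$. Given these data, the choices of $Q_{i+1},Q_{i+2},\dots$ are still uniform, and independent of $Z_t$.

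**Steering.** Fix an integer $s$ with $\sqrt L\le s\le dL$. In the *steering problem for scale $j$*, a token starts at a known point $x$. In each round we see a step $Z\sim\mu$ and accept or reject it. We may quit at any time, and we succeed when the token has norm at most $A\rho_j$. Let $v_j(x)\in[0,1]$ be the supremum of
$$\Pr(\text{success})-\mathbf E(\text{number of rounds})/s$$
over strategies of bounded duration. Explicitly, $v_j$ is the increasing limit of the functions given by $v^{(0)}(x)=\mathbf 1[|x|\le A\rho_j]$ and
$$v^{(r+1)}(x)=\max\bigl\{v^{(0)}(x),\ \mathbf E\max\{v^{(r)}(x),v^{(r)}(x+Z)\}-1/s\bigr\}.$$
This recursion yields
$$\mathbf E\bigl(v_j(x+Z)-v_j(x)\bigr)^+\le1/s,\tag{3}$$
$$v_j(x)\le v_k(x+y)\qquad\text{for }k<j\text{ and }|y|\le\rho_k.\tag{4}$$
If $v_j(x)>\frac12$, Markov's inequality shows that some strategy succeeds within $s$ rounds with probability more than $\frac12$.

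**Definition 8.** A scale $j\in\{1,\dots,L\}$ is *easy* if, in some translate of $Q_{j-1}$, more than $R^{d/2}$ of the $R^d$ cells contain a point with $v_j>\frac12$. Otherwise it is *hard*. Let $\nu(i,j)$ be the number of hard scales in $\{i+1,\dots,j\}$.

Steering involves just one token. The next lemma shows that it nevertheless controls algorithms with arbitrary populations.

**Lemma 9.** $\mathbf E(\tau_L)\ge s\,(\nu(0,L)-1)/32$.

*Proof.* For fixed $x$ and $i\le j$ we have
$$\Pr\bigl(v_j(x-c_j)>\tfrac12\bigm|c_i\bigr)\le2^{-\nu(i,j)}.\tag{5}$$
Indeed, by (4) the event implies that for each $i<k\le j$ the cell $x-Q_k$ of $x-Q_{k-1}$ contains a point with $v_k>\frac12$, namely $x-c_j$. If $k$ is hard, this has probability at most $R^{-d/2}\le\frac12$ given $Q_{k-1}$.

Define
$$\varphi_j(x)=\bigl(4v_j(x-c_j)-3\bigr)^+\in[0,1],\qquad\Phi_t=\sum_{j\text{ hard}}\ \max_{t'\le t}\varphi_j(x_{t'}).$$
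Then $\Phi_{\tau_L}=\nu(0,L)$, and $\mathbf E(\Phi_0)\le1$ by (5). It suffices to show that each round $t\le\tau_L$ increases $\Phi$ by at most $32/s$ in expectation.

Condition on $c_i$, the coins and the earlier steps, and suppose that $\tau_{i-1}<t\le\tau_i$. Let $x$ be the parent. The summands with $j<i$ already equal 1. A summand with $j\ge i$ increases by at most $(\varphi_j(x+Z_t)-\varphi_j(x))^+$. Choose $k\in\{i,\dots,j\}$ such that $\nu(i,k)$ and $\nu(k,j)$ are both at least $b=\lfloor\nu(i,j)/2\rfloor$.

*Case 1: $v_k(x-c_k)>\frac12$.* This has probability at most $2^{-b}$ by (5). Given $c_j$, the expected increase is at most $4/s$ by (3).

*Case 2: $v_k(x-c_k)\le\frac12$.* An increase requires $v_j(x+Z_t-c_j)>\frac34$, and hence $v_k(x+Z_t-c_k)>\frac34$ by (4). Given $c_k$, the latter event has probability at most $4/s$ by (3). Given $c_k$ and $Z_t$, the former has probability at most $2^{-b}$ by (5).

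So summand $j$ increases by at most $8\cdot2^{-b}/s$ in expectation. For hard $j\ge i$ the numbers $\nu(i,j)$ are distinct. Since $\sum_{r\ge0}2^{-\lfloor r/2\rfloor}=4$, the claim follows. ∎

### 3.3 Information seen through noise

Entropy $H$, differential entropy $h$, binary entropy $h_2$ and mutual information $I$ are measured in nats. A *noise* is the sum of a nondegenerate Gaussian vector and an independent bounded vector. Noises are independent of all other variables. For a noise $N$, a bounded random vector $X$ and a fixed vector $z$, put
$$I_N(X)=I(X;X+N)=h(X+N)-h(N),\qquad\delta_N(z)=d_{\rm TV}(N,N+z).$$
Translating $X$ does not change $I_N(X)$. We write $I_N(X\mid\zeta)=I(X;X+N\mid\zeta)$.

**Lemma 10.**

(a) *If $V$ is independent of $X$, then $I_{N+V}(X)\le I_N(X)$. For bounded $V$ we also have $I_N(X+V)=I_N(X)+I_{N+X}(V)$, and hence*
$$I_N(X)-I_{N+V}(X)=I_N(V)-I_{N+X}(V).$$

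(b) *We have $I_N(X\mid\zeta)\le I_N(X)\le I_N(X\mid\zeta)+I(X;\zeta)$. If $V$ is independent of $(X,\zeta)$, conditioning on $\zeta$ does not increase $I_N(X)-I_{N+V}(X)$.*

(c) *Suppose that $|X|\le a\sigma\sqrt d$ and that the Gaussian part of $N$ has covariance at least $\sigma^2\mathrm{Id}$. For independent copies $N_1,\dots,N_w$ of $N$,*
$$I(X;X+N_1,\dots,X+N_w)\le\tfrac d2\ln(1+wa^2).$$

(d) *Suppose that $X$ lies in a random cell $\Xi$ of a grid of side $\sigma$, and that each coordinate of $N$ has variance at most $4\sigma^2$. Then $I_N(X)\ge H(\Xi)-3d$.*

(e) *For any $B\in\{0,1\}$, possibly dependent on $X$, and any $\Lambda>0$,*
$$I_N(X+Bz)\ge I_N(X)-\Pr(B=1)\,\delta_N(z)\ln(1+\Lambda)-1/\Lambda.$$

*Proof.* Part (a) follows from data processing and the definition. Part (b) follows from the chain rule; for its last statement note that the difference equals $I(X;X+N\mid X+N+V)$. In (c), delete the extra noise and pass to the mean of the observations, which is a sufficient statistic. The claim is then the capacity bound for the Gaussian channel.

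For (d), let $Y=X+N$, and let $\xi$ be a fresh uniform point of $\Xi$. The coordinates of $\xi-Y$ have variance at most $5\sigma^2$. Therefore
$$I_N(X)\ge I(\xi;Y)\ge h(\xi)-h(\xi-Y)\ge H(\Xi)-\tfrac d2\ln(10\pi e).$$

For (e), write the density of $X+N$ as $q_0+q_1$, according to the value of $B$. Put $\psi(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b$. Then
$$h(X+N)=-\int q_0\ln q_0-\int q_1\ln q_1-\int\psi(q_0,q_1).$$
Adding $Bz$ replaces $q_1$ by a translate $q_1'$, so only the last integral changes. In its second argument, $\psi$ is concave and increasing and vanishes at 0. Hence
$$\psi(q_0,q_1')\le\psi(q_0,q_1)+\psi\bigl(q_0,(q_1'-q_1)^+\bigr).$$
The tangent at $b=a/\Lambda$ gives $\psi(a,b)\le a/\Lambda+b\ln(1+\Lambda)$. Finally, $\int(q_1'-q_1)^+\le\Pr(B=1)\,\delta_N(z)$. ∎

### 3.4 The potential function and its application

Our potential is a function of the noise. It has the following parameters. Let
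$$M=16s,\qquad W_0=\lceil\ln L\rceil^{16},\qquad W_{i+1}=W_i^4.$$
Let $K$ be the least index with $W_K^{1/16}\ge16L$. Then $K=O(\log\log L)$ and $\sum_{i\le K}\ln W_i=O(\log L)$. Define rates $p_i\in(0,1)$ by
$$p_0=\frac1{16M},\qquad(1-p_i)^M=W_{i-1}^{-1/32}\quad(1\le i\le K).$$
Let $U_i$ be uniform in $\{1,\dots,W_i\}$, and let $\mathbf E_z$ denote the average over $z\sim\mu$.

**Definition 11.** For a noise $G$ let
$$\Psi(G)=\inf_S\Bigl\{I_G(S)+\sum_{i=0}^K\frac1{p_i}\,\mathbf E_z\,I_{G+S}(U_iz)\Bigr\},$$
where $S$ ranges over all bounded random vectors, independent of $G$ and the $U_i$.

The first term is the price of the additional noise $S$. The sum is a penalty for the steps that remain visible.

Some ingredients have a history. The inequality in Lemma 10(a) is the submodularity of the entropy of sums [14], and entropy at successive scales is used, for example, in [13]. Minimizing a penalized entropy and then exploiting minimality is the strategy of [11]. Inequality (6) below is analogous to the entropic Brascamp–Lieb inequalities [2].

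**Lemma 12.** *We have $0\le\Psi(G)=O(s\log\log L)$. Adding an independent Gaussian or bounded vector to $G$ does not increase $\Psi$.*

*Proof.* The choice $S=0$ gives $\Psi(G)\le\sum_i(\ln W_i)/p_i$. The term $i=0$ is $O(s\log\log L)$. For $i\ge1$, the inequality $1/(1-e^{-x})\le1+1/x$ gives $(\ln W_i)/p_i\le\ln W_i+128M$. Monotonicity holds term by term, by Lemma 10(a). ∎

**Lemma 13 (Main Lemma).** *The following holds if the constant $R$ is large enough and $L$ is sufficiently large. For each easy scale $j$ there is a random vector $X^{(j)}$, supported in a translate of $Q_{j-1}$, such that*
$$\Psi(G+X^{(j)})\le\Psi(G)-d$$
*for every noise $G$ whose Gaussian part has covariance $\sigma_j^2\mathrm{Id}$ and whose coordinates have variance at most $4\sigma_j^2$.*

*Proof of Theorem 1.* Let $G_j$ be the independent sum of a Gaussian of covariance $\sigma_j^2\mathrm{Id}$ and the vectors $X^{(k)}$ for all easy $k>j$. Its coordinates have variance at most $\sigma_j^2+\sum_{k>j}\sigma_{k-1}^2/4\le4\sigma_j^2$.

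We obtain $G_{j-1}$ from $G_j$ by adding $X^{(j)}$ if $j$ is easy, and then adding a Gaussian. By Lemmas 12 and 13, the potential never increases along $G_L,\dots,G_0$, and it drops by at least $d$ at each easy scale. So there are $O(s\log\log L/d)$ easy scales.

Take $s=\lfloor c\,dL/\log\log L\rfloor$ for a small constant $c>0$. Then at least $L/2$ scales are hard, and Lemma 9 gives $\mathbf E(T)=\Omega(dL^2/\log\log L)$. ∎

### 3.5 Proof of the Main Lemma

Fix $j$ and $G$, and let $\eta=1/(4LW_K^2)$. Choose $S$ within $\eta$ of the infimum in Definition 11, and put $N=G+S$. Write
$$\delta_i(z)=\min\{\delta_N(z),1/W_i\}.$$

**Step 1: The effect of one round.** For a bounded random vector $X$, compare $S$ with the independent sum $S+X$. By Lemma 10(a), the first term in Definition 11 grows by $I_N(X)$, while $I_N(U_iz)$ falls by $I_N(X)-I_{N+U_iz}(X)\ge0$. Near-minimality therefore gives
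$$\mathbf E_z\bigl[I_N(X)-I_{N+U_iz}(X)\bigr]\le p_i\,I_N(X)+\eta\qquad(0\le i\le K)\tag{6}$$
for every bounded $X$.

To detect small steps, we observe the position several times. For $1\le w\le4W_K^2$, let $Y_k=X+N_k$ with independent copies $N_k$ of $N$, and put $\mathcal I_w(X)=I(X;Y_1,\dots,Y_w)$. Lemma 10 applies to $\mathcal I_w$, by embedding $X$ diagonally in $\mathbb R^{dw}$.

**Claim 14.** *Let $X$ be bounded, let $Z\sim\mu$ be independent of $X$, and let $B\in\{0,1\}$ be arbitrary. For $0\le i\le K$,*
$$\mathcal I_w(X+BZ\mid Z)\ge(1-p_i)\,\mathcal I_w(X)-2w\ln L\cdot\mathbf E\bigl(B\,\delta_i(Z)\bigr)-2/L.$$
*If $\Pr(B=1\mid X,Z)\le\frac12$, the term $\frac12\Pr\bigl(B=1,\ w\,\delta_N(Z)^2\ge4\bigr)$ may be added to the right side.*

*Proof.* For fixed $z$, obtain $\bar Y_k$ from $Y_k$ by adding an independent copy of $U_iz$. Write $Y=(Y_k)_k$ and $\bar Y=(\bar Y_k)_k$, and put
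$$\bar{\mathcal I}_z(X)=I(X;\bar Y),\qquad a_z(X)=\mathcal I_w(X)-\bar{\mathcal I}_z(X)=I(X;Y\mid\bar Y).$$
The pairs $(Y_k,\bar Y_k)$ are independent given $X$. Thus
$$a_z(X)=\sum_kI(X;Y_k\mid Y_{<k},\bar Y)\le\sum_kI(X;Y_k\mid Y_{<k},\bar Y_k).$$
The conditional law of $X$ given $Y_{<k}$ does not depend on $z$. Applying (6) to this law and summing over $k$, we get
$$\mathbf E_z\,a_z(X)\le\sum_k\bigl(p_i\,I(X;Y_k\mid Y_{<k})+\eta\bigr)\le p_i\,\mathcal I_w(X)+1/L.\tag{7}$$

Now condition on $Z=z$, and let $b_z=\Pr(B=1\mid Z=z)$. Shifting all $w$ copies of $N+U_iz$ by $z$ changes their joint law by at most $w\delta_i(z)$ in total variation. Lemma 10(e), applied to $\bar{\mathcal I}_z$ with $\Lambda=L$, gives
$$\mathcal I_w(X+Bz)\ge\mathcal I_w(X)-a_z(X)+a_z(X+Bz)-b_z\,w\,\delta_i(z)\ln(1+L)-1/L.\tag{8}$$
Since $a_z\ge0$, the first assertion follows from (7) and (8).

Under the additional hypothesis we may represent $B$ as $B'\beta$, where $\beta$ is a fair bit independent of $(X,B')$. Conditioning on $(X,B')$ and using Lemma 10(b), we get $a_z(X+Bz)\ge2b_z\,a_z(\beta z)$.

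The information that a channel gives about a fair bit is at most the total variation distance between its two output laws. So $\bar{\mathcal I}_z(\beta z)\le w\delta_i(z)$.

Suppose that $w\delta_N(z)^2\ge4$. Take a set on which the laws of $N$ and $N+z$ differ by $\delta_N(z)$, and count the observations $\beta z+N_k$ that fall into it. By Hoeffding's inequality this determines $\beta$ with error probability at most $e^{-2}$. Fano's inequality gives $\mathcal I_w(\beta z)\ge\ln2-h_2(e^{-2})>\frac14$. In all cases, then,
$$a_z(X+Bz)\ge\tfrac12b_z\,\mathbf 1[w\delta_N(z)^2\ge4]-2b_z\,w\,\delta_i(z).$$
Insert this into (8), average over $z$, and use $\ln(1+L)+2\le2\ln L$. ∎

**Step 2: A run conditioned on success.** Let $\Xi$ be uniform among the cells that witness that $j$ is easy, so that
$$H(\Xi)\ge\tfrac d2\ln R.\tag{9}$$
In each of these cells fix a point with $v_j>\frac12$. Let $X^{(j)}=X_0$ be the point in $\Xi$.

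From $X_0$, run a strategy that succeeds within $s$ rounds with probability more than $\frac12$. We slow it down: in each of $M$ rounds, an independent coin passes the step to the strategy with probability $\frac14$, and otherwise the step is rejected. By Markov's inequality, at least $s$ steps are passed with probability at least $\frac34$.

We also quit if the length of a step exceeds a large threshold, so that all positions are bounded. After success or quitting, all steps are rejected. This defines a process $X_t=X_{t-1}+B_tZ_t$. If the threshold is large enough, the event $\mathcal S=\{|X_M|\le A\rho_j\}$ has probability at least $\frac13$ for every value of $\Xi$.

Write $\Pr^*$ and $\mathbf E^*$ for probability and expectation conditioned on $\mathcal S$. Let $V_t$ be the probability of $\mathcal S$ given $\Xi$ and the first $t$ rounds. Under $\Pr^*$, the law of round $t$ given the past has density $V_t/V_{t-1}$ with respect to its original law. Define the indicator of a *lucky* round, and its probability, by
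$$F_t=\mathbf 1[B_t=1,\ V_t>2V_{t-1}],\qquad\ell_t={\Pr}^*(F_t=1).$$

The ratios $y_t=V_{t-1}/V_t$ satisfy $\mathbf E^*(y_t)\le1$, and on $\mathcal S$ we have $\sum_t\ln(1/y_t)=\ln(1/V_0)\le\ln3$. Since $\ln(1/y)\ge1-y+\frac16\mathbf 1[y<\frac12]$, it follows that
$$\sum_t\ell_t\le7.\tag{10}$$

Put $\tilde B_t=B_t-F_t$ and $\tilde X_t=X_{t-1}+\tilde B_tZ_t$. Given the past, the measure $\Pr^*(\tilde B_t=1,\ Z_t\in\cdot\,)$ is at most $2\cdot\frac14\mu$. Therefore, under $\Pr^*$, the triple $(X_{t-1},\tilde B_t,\tilde B_tZ_t)$ has the law of a triple $(X,B,BZ)$ that satisfies all hypotheses of Claim 14, including $\Pr(B=1\mid X,Z)\le\frac12$.

It remains to account for lucky rounds. Until the end of Step 3, information is computed under $\Pr^*$. Since $X_t=\tilde X_t+F_tZ_t$, Lemma 10(b) gives
$$\mathcal I_w(X_t)\ge\mathcal I_w(\tilde X_t\mid F_t,F_tZ_t)\ge\mathcal I_w(\tilde X_t)-h_2(\ell_t)-\ell_t\,I(X_{t-1};Z_t\mid F_t=1).$$
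Given $\mathcal S$ and $F_t=1$, the pair $(X_{t-1},Z_t)$ has density at most $3/\ell_t$ with respect to its original law, which is a product measure. Mutual information is at most the relative entropy with respect to any product measure. So the last information term is at most $\ln(3/\ell_t)$, and
$$\mathcal I_w(X_t)\ge\mathcal I_w(\tilde X_t)-2\ell_t\ln(3/\ell_t).\tag{11}$$
By (10) and concavity, these losses add up to $O(\log M)=O(d+\log L)$.

**Step 3: Few visible steps are accepted.** For $i\ge0$ let
$$r_i=\mathbf E^*\sum_{t\le M}B_t\,\mathbf 1[\delta_N(Z_t)\ge1/W_i],\qquad\lambda_i=\mathbf E^*\sum_{t\le M}B_t\,\delta_i(Z_t).$$

**Claim 15.** *We have $r_i\le dW_i^{1/16}$ for $i\ge1$, and $\lambda_i\le2dW_i^{-3/4}$ for $i\ge0$.*

*Proof.* Since $\delta_i(z)\le\sum_{k\ge i}W_k^{-1}\mathbf 1[\delta_N(z)\ge1/W_{k+1}]$, we have $\lambda_i\le\sum_{k\ge i}r_{k+1}/W_k$. So the bound on $\lambda_i$ follows from the bounds on $r_k$ for all $k>i$.

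We bound $r_i$ by downward induction. For $i\ge K$ it suffices to note that $r_i\le M\le16dL$. Let $1\le i<K$, and take $w=4W_i^2$. In each round apply Claim 14 with index $i+1$, drop the conditioning on $Z$ by Lemma 10(b), and then apply (11).

In the resulting recursion, each gain is multiplied by at least $(1-p_{i+1})^M=W_i^{-1/32}$, and each loss by at most 1. By (10), the gains add up to at least $\frac12(r_i-7)$. Thus
$$\mathcal I_w(X_M)\ge\tfrac12W_i^{-1/32}(r_i-7)-2w\lambda_{i+1}\ln L-2M/L-O(d+\log L).$$
By induction, $w\lambda_{i+1}\le8d/W_i$. Also $M/L\le16d$. So the three losses together are $O(d+\log L)$.

On the other hand, $|X_M|\le A\sigma_j\sqrt d$ holds surely under $\Pr^*$. Lemma 10(c) gives $\mathcal I_w(X_M)\le\frac d2\ln(1+wA^2)=O(d\log L)$. Hence $r_i=O(dW_i^{1/32}\log L)$, with a constant that does not depend on $i$. Since $W_i^{1/32}\ge\ln^2L$, this is at most $dW_i^{1/16}$ for large $L$. ∎

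**Step 4: The noise conceals the starting point.** By Claim 15, $\lambda_0\le d/(4\ln L)$. Modify the run so that it quits rather than let $\sum_tB_t\delta_0(Z_t)$ exceed $d/\ln L$. Call the new process $X'_t$. We return to the unconditioned probability measure. By Markov's inequality, the new run succeeds with probability at least $\frac13\cdot\frac34=\frac14$.

Let $\mathcal R_t$ consist of the steps and coins of the first $t$ rounds, and put $J_t=I_N(X'_t\mid\mathcal R_t)$. Given $\mathcal R_t$, the position is a function of $\Xi$, so $J_t\le H(\Xi)$. Apply the first part of Claim 14 with $i=0$ and $w=1$, conditionally on $\mathcal R_{t-1}$ and the coin of round $t$. Summing over $t$ gives
$$J_M\ge I_N(X_0)-\tfrac1{16}H(\Xi)-O(d).$$

For an upper bound on $J_M$, condition also on whether the run succeeds. By Lemma 10(b) this costs at most $\ln2$. In case of success, Lemma 10(c) applies. In case of failure, the information is at most the logarithm of the number of values of $\Xi$, which is $H(\Xi)$. So
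$$J_M\le\ln2+\tfrac d2\ln(1+A^2)+\tfrac34H(\Xi).$$
Together these bounds give $I_N(X_0)\le\frac{13}{16}H(\Xi)+O(d)$. In contrast, $I_G(X_0)\ge H(\Xi)-3d$ by Lemma 10(d). Lemma 10(a) and (9) now yield
$$I_G(S)-I_{G+X_0}(S)=I_G(X_0)-I_N(X_0)\ge\tfrac3{32}\,d\ln R-O(d).$$

Use the same $S$ as a candidate in the definition of $\Psi(G+X_0)$. No penalty term increases, so
$$\Psi(G+X_0)\le\Psi(G)+\eta-\tfrac3{32}\,d\ln R+O(d).$$
The implied constant does not depend on $R$. For a large enough constant $R$, the right side is at most $\Psi(G)-d$. This proves Lemma 13, and with it Theorems 1 and 2. ∎

## 4 Lower bound for elitist selection

An elitist algorithm cannot make long excursions, so Gaussian noise suffices and the penalty can be bounded. The covariance is chosen by a variational problem of the kind used for radial isotropic position [8].

We keep the functions of Section 3.2, with a sufficiently large constant $R$. As before, implied constants do not depend on $R$ until it is fixed.

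*Proof of the lower bound in Theorem 3.* Let $\kappa=dL/8$ and $\phi(y)=y^{1/4}/(1+y^{1/4})$. Define
$$\Psi_j=\min_{\Sigma\succeq\sigma_j^2\mathrm{Id}}\bigl\{\ln\det(\Sigma/\sigma_j^2)+\kappa\,\mathbf E_z\,\phi(z^\top\Sigma^{-1}z)\bigr\}\in[0,\kappa].$$
The minimum exists by continuity and coercivity. Fix a minimizer for each $j$, and let $k_j$ be the number of its eigenvalues that exceed $4\sigma_j^2$.

Raise all eigenvalues below $\sigma_{j-1}^2$ to $\sigma_{j-1}^2$. This gives a candidate for $\Psi_{j-1}$ with no larger penalty. The contribution of an eigenvalue $\lambda$ to the first term falls by $\min\{\ln(\lambda/\sigma_j^2),2\ln R\}$. Hence $\Psi_j-\Psi_{j-1}\ge k_j$, and so at least $L/2$ scales $j\ge1$ have $k_j\le d/4$. Fix such a $j$, its minimizer $\Sigma$, and a centered Gaussian $N$ of covariance $\Sigma$.

**One round.** Let $|X|\le a\rho_j$, let $Z\sim\mu$ be independent of $X$, and let $B\in\{0,1\}$ be arbitrary. We show that
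$$I_N(X+BZ\mid Z)\ge I_N(X)-512(1+a^2)/L.\tag{12}$$
Put $Y=\Sigma^{-1/2}(X+N)$ and $C=\mathbf E(YY^\top)$. Then $C\succeq\mathrm{Id}$ and $\operatorname{tr}C\le(1+a^2)d$. Steps $z=0$ lose nothing and are omitted from the averages below. For $z\ne0$ put $v=\Sigma^{-1/2}z$ and $q=v^\top Cv/|v|^2\ge1$.

Condition on $Z=z$. If $|v|\le1$, we use $\delta_N(z)\le|v|$ and Lemma 10(e) with $\Lambda=|v|^{-1/2}$. The loss of information is then at most $2|v|^{1/2}$.

If $|v|>1$, we use
$$h(Y+Bv)=h(Y\mid B)+H(B)-H(B\mid Y+Bv)\ge h(Y)-H(B\mid Y+Bv).$$
Guess that $B=1$ when $\langle Y+Bv,v\rangle>|v|^2/2$. By Chebyshev's inequality the error probability is at most $4q/|v|^2$. By Fano's inequality and $h_2(x)\le2\sqrt x$, the loss is at most $4\sqrt q/|v|$.

In both cases the loss is at most
$$4q\min\{|v|^{1/2},|v|^{-1/2}\}\le64\,q\,|v|^2\phi'(|v|^2).$$
The matrices $\Sigma^{1/2}(\mathrm{Id}+\theta C)\Sigma^{1/2}$ are feasible for $\theta\ge0$. Differentiate the objective at $\theta=0$; this is allowed under the expectation because $y\phi'(y)$ is bounded. Minimality gives $\kappa\,\mathbf E_z\bigl(q|v|^2\phi'(|v|^2)\bigr)\le\operatorname{tr}C$, and (12) follows.

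**One scale.** Condition on $c_{j-1}$ and on the steps up to time $\tau=\tau_{j-1}$. Then $c_L$ is uniform among the possible centers in $Q_{j-1}$. Let $X_t$ be the best point after round $\tau+t$, minus $c_L$. By (1), $|X_t|\le3AR\rho_j$ for all $t\ge0$, and $|X_t|\le3A\rho_j$ once $\tau+t\ge\tau_j$.

Let $P$ be the projection onto the eigenspaces of $\Sigma$ with eigenvalue at most $4\sigma_j^2$. Let $G$ be a Gaussian of covariance $4\sigma_j^2\mathrm{Id}$. The covariance of $c_L$ is at most $\frac14R^2\sigma_j^2\mathrm{Id}$. Lemma 10(d) and the Gaussian channel bound give
$$I_N(c_L)\ge I\bigl(c_L;P(c_L+G)\bigr)\ge I_G(c_L)-I\bigl(c_L;(\mathrm{Id}-P)(c_L+G)\bigr)\ge(d-k_j)\ln R-3d.$$
The best point at time $\tau$ is either $x_\tau$ or the previous best point, and both are fixed by the conditioning. By Lemma 10(b),
$$I_N(X_0)\ge I_N(c_L)-\ln2\ge\tfrac34d\ln R-O(d).$$

Let $s'=\lfloor dL/(512(1+9A^2R^2))\rfloor$ and $\pi=\Pr(\tau_j>\tau+s')$. Apply (12) in each of $s'$ rounds, conditionally on the earlier steps. For an upper bound, condition on whether $\tau_j>\tau+s'$ and use Lemma 10(b) and (c). We obtain
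$$\tfrac34d\ln R-O(d)\le I_N(X_{s'}\mid Z_{\tau+1},\dots,Z_{\tau+s'})\le\pi\,d\ln R+O(d).$$
For a large enough constant $R$ this forces $\pi\ge\frac12$. Thus $\mathbf E(\tau_j-\tau_{j-1})\ge s'/2$ for at least $L/2$ scales, and $\mathbf E(T)=\Omega(dL^2)$. ∎

*Lower bound in Corollary 4.* Take $d=1$ and the largest $L$ with $2R^L\le n$. For the functions $f$ of Section 3.2, the function $a\mapsto f(a/(2R^L))$ is unimodal on $\mathbb Z$, and its minimum is the integer $2R^Lc_L\in[-n,n]$. The proof of Theorem 1 applies. ∎

*Proof of Corollary 5.* Let $\mu$ be the uniform mixture of the $m$ distributions. Label each step with the component it came from, sampled conditionally on the step. Simulate a round of the given algorithm by discarding steps until the desired label appears. This multiplies the expected time by at most $m$, so Theorem 1 gives the first bound.

In the elitist case, let discarded steps go unevaluated. The proof above still applies if we also condition on labels and coins, since the estimates behind (12) hold for each fixed step and every $B$.

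For the upper bound, split the range of $j$ in Section 2.1 into $m$ nearly equal groups, with one distribution for each. In every round, use the group that contains a $j$ matching $|\nabla f(x)|$. ∎

## 5 Open problems

1. For large $d$, Theorems 1 and 3 determine $T^*(d,n)$ only up to a factor of $\log\log\log n$. The construction of Lemma 7 can use only levels $u=\Omega(\log d)$. We conjecture that $T^*(d,n)=\Theta(d\log^2n)$ once $d\ge\log n$.

2. Our hard functions reveal one digit of $x^*$ at a time. Does the lower bound of Theorem 3, with its factor $d$, already hold for the functions $|x-x^*|^2$?
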